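\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfA}{\mathbf{A}}
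\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathbb{V}}
\newcommand{\cst}{C_{\mathrm{auth}}}
\newcommand{\ctwo}{C_{\mathrm{two}}}
\newcommand{\cz}{C_{s_0}}

\begin{document}

\title{A Short Proof and a Correction for\\ Authentication Against a Myopic Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit keyless authentication over an arbitrarily varying channel whose state is chosen by an adversary with a noisy, non-causal view of the codeword. The main theorem of Bakshi, Beemer, Kosut, Graves, Kliewer, and Yu makes two assertions about this model: the authentication capacity is positive exactly when the channel is not $U^{\otimes\infty}$-distribution overwritable, and it then equals the no-adversary capacity.

We give a short proof of the first assertion in full generality. The adversary is handled by Jensen's inequality on one block of constant length, followed by a product bound over blocks. The second assertion is false: we exhibit a four-input channel with authentication capacity one and no-adversary capacity two. We show that both assertions hold, with the same channel condition, if the transmission is split into two rounds that are attacked in order. In the original model, we give a sufficient condition for reaching the no-adversary capacity.

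Examples show that the second assertion also fails when every transition to the adversary has positive probability, and that the authentication capacity includes the zero-error capacity of a graph as a special case. The capacity formula for the myopic binary adversarial channel remains true, and follows from our sufficient condition.
\end{abstract}

\section{Introduction}

A receiver on an unprotected link needs to know whether the message it decodes is the one that was sent. In \emph{keyless authentication} it shares no secret with the transmitter, but under attack it may raise an alarm instead of decoding. The attacker studied here is \emph{myopic}: it sees the whole codeword through a channel $U$, and then selects the states of the channel $W$ to the receiver.

Let $\cst$ be the authentication capacity with stochastic encoding, and let $\cz$ be the capacity without an adversary. The main theorem of Bakshi \emph{et al.}~\cite[Theorem~VIII.5]{source} states that $\cst=\cz$ if and only if $W$ is not $U^{\otimes\infty}$-distribution overwritable. It combines two assertions.
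\begin{itemize}
\item[(P)] \emph{Positivity:} $\cst>0$ if and only if $W$ is not $U^{\otimes\infty}$-distribution overwritable.
\item[(D)] \emph{Dichotomy:} if $\cst>0$, then $\cst=\cz$.
\end{itemize}
This paper gives a simpler proof of (P). It does not prove the theorem as stated, and no proof can, because (D) is false. We give a counterexample and prove two corrected forms of (D).

\subsection*{Related Work}

For an adversary with no view of the codeword, Kosut and Kliewer~\cite{KK} proved that the capacity is $0$ or $\cz$, according to whether the channel is overwritable. Sangwan \emph{et al.}~\cite{SBDP} reach $\cz$ against such an adversary by appending a short tag to an ordinary channel code. Beemer \emph{et al.} introduced the myopic problem in~\cite{CNS} and treated a binary model with stochastic encoding in~\cite{mild}. Graves \emph{et al.}~\cite{AWGN} treated Gaussian channels by adding message-dependent noise.

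The closest work is that of Bakshi and Kosut~\cite{BK} and its extension~\cite{source}. Both state (D), and both derive positivity from it by constructing tags. Their tag places a fixed symbol on a message-dependent set of positions, and fills the other positions from a privately chosen distribution. We keep that idea, and our converse for (P) is the one in~\cite{source}. Bakshi, Prabhakaran, Dey, and Kosut~\cite{causal} adapt the construction to an adversary who sees only past channel outputs. They decode directly with a union bound over messages, as we do, and control the adversary with a martingale. Our counterexamples do not apply to their causal model.

The obstacle to (D) is known in cryptography. Given an insecure channel and a public authenticated one, no non-interactive protocol can unconditionally authenticate a message much longer than the authenticated string. This was shown by Wang and Safavi-Naini~\cite{WS}, with a shorter proof by Mashatan and Stinson~\cite{MS}; interaction removes the obstacle~\cite{NSS}. Our first counterexample is this phenomenon written as a myopic channel. We are not aware that its conflict with (D) has been pointed out.

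\subsection*{Our Contributions}

\begin{table}[t]
\centering
\caption{Summary of results. ``Overwritable'' means $U^{\otimes\infty}$-distribution overwritable.}
\label{tab:summary}
\begin{tabular}{llll}
\hline
Model & Channel condition & Capacity & Result\\
\hline
Original & overwritable & $0$ & Theorem~\ref{thm:char}\\
Original & not overwritable & positive, possibly below $\cz$ & Theorems~\ref{thm:char} and~\ref{thm:counter}\\
Original & has an unforgeable pair & $\cz$ & Theorem~\ref{thm:pair}\\
Two rounds & overwritable & $0$ & Theorem~\ref{thm:two}\\
Two rounds & not overwritable & $\cz$ & Theorem~\ref{thm:two}\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:summary} lists the results. We prove (P) for all finite channels, under both maximal and average error (Theorems~\ref{thm:pos} and~\ref{thm:char}). The argument in~\cite{BK,source} needs a method-of-types estimate that is uniform over non-causal attacks. It also needs a separate construction, with a $\delta$-net, for indistinguishable input distributions, and a passage from tags to codes. We need none of these. We bound only the \emph{mean} of a score on a block of constant length. Taking the mean turns a non-causal attack into a single-letter one, and the resulting bound multiplies over independent blocks.

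We then disprove (D) and locate the faulty step in its proof (Theorem~\ref{thm:counter} and Remark~\ref{rem:gap}). The trouble is that the adversary can read the tag before deciding which message to forge. When it must attack the message first, the whole theorem holds (Theorem~\ref{thm:two}). In the original model, a tag built from message-dependent permutations reaches $\cz$ under an additional channel condition (Theorem~\ref{thm:pair}). This recovers the capacity of the binary model (Corollary~\ref{co:mbac}), whose proof in~\cite{source} relies on (D).

No result of~\cite{BK,source} is assumed. Beyond elementary convexity and probability inequalities, our theorems use only Shannon's channel coding theorem, and (P) does not use even that.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:single} and~\ref{sec:multi} prove (P). Section~\ref{sec:dich} disproves and repairs (D). Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} lists open questions.

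\section{Preliminaries}
\label{sec:prelim}

Notation: All alphabets are finite, logarithms are to base $2$, and $[N]=\{1,\dots,N\}$. Bold letters denote sequences, and $\hat P_{\y}$ is the empirical distribution of $\y$. We write $H$ for the binary entropy function and $\TV(P,Q)=\frac12\sum_y|P(y)-Q(y)|\in[0,1]$. The binary symmetric channel with crossover probability $p$ is BSC$(p)$.

\subsection{Channel model}

The channel to the receiver is $W(y|x,s)$ and the channel to the adversary is $U(z|x)$. Both are memoryless, and we use the same letters for their products. A state $s_0\in\cS$ represents the absence of an adversary, and $\cz$ is the Shannon capacity of $W(\cdot|\cdot,s_0)$. A \emph{strategy} is any conditional distribution $J(\bfs|\z)$; it may depend on the code. An input with distribution $P$ gives the joint distribution
\begin{equation}
P(\x)\,U(\z|\x)\,J(\bfs|\z)\,W(\y|\x,\bfs).
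\label{eq:joint}
\end{equation}

Suppose the input coordinates are partitioned into independent groups $\X_1,\X_2,\dots$. When we condition on $(\z,\bfs)$, the factor $J(\bfs|\z)$ in~\eqref{eq:joint} cancels and the other factors split over the groups. Hence, for every strategy,
\begin{equation}
\Pr(\y\mid\z,\bfs)=\prod_j\ \sum_{\x_j}\Pr(\X_j=\x_j\mid\Z_j=\z_j)\,W(\y_j|\x_j,\bfs_j).
\label{eq:product}
\end{equation}

\subsection{Authentication Codes, Error Probability, and Capacities}

A code of length $n$ has a stochastic encoder from $[N]$ to $\cX^n$ and a decoder $\phi:\cY^n\to[N]\cup\{0\}$, where $0$ is the alarm. When $m$ is sent, let $\alpha(m)$ be the probability that $\phi(\Y)\ne m$ with no adversary. Let $\beta(m,J)$ be the probability that $\phi(\Y)\notin\{m,0\}$ under $J$. The \emph{maximal error} is the larger of $\max_m\alpha(m)$ and $\sup_J\max_m\beta(m,J)$. The \emph{average error} is defined with averages over $m$ in place of maxima.

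The capacity $\cst$ is the supremum of $\liminf\frac1n\log N$ over code sequences with vanishing error. We prove achievability for maximal error and converses for average error, so every statement holds under both criteria. The error $e(m,J)$ of~\cite{source} also counts an alarm raised when $\bfS=s_0^n$. It equals $\alpha(m)$ with no adversary and always lies between $\beta(m,J)$ and $\alpha(m)+\beta(m,J)$, so it defines the same capacity.

A code can be padded with constant symbols that the decoder ignores, since the adversary could simulate its observations of them. It therefore suffices to construct codes whose lengths are the multiples of a fixed integer.

We use Shannon's theorem in its usual form~\cite{CK}. Over $W(\cdot|\cdot,s_0)$, every rate below $\cz$ is achieved by deterministic codes with vanishing maximal error, and no rate above $\cz$ is achieved with vanishing average error. In particular, $\cst\le\cz$.

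\section{\texorpdfstring{$U$}{U}-distribution overwritability}
\label{sec:single}

For an input distribution $P$ on $\cX$ and a single-letter strategy $J(s|z)$, the output distribution is
\[
Q_{P,J}(y)=\sum_{x,z,s}P(x)\,U(z|x)\,J(s|z)\,W(y|x,s).
\]
It is linear in $P$ and linear in $J$. Two input distributions belong to the same \emph{class} if they induce the same distribution $P_Z$ at the adversary.

\begin{definition}[\cite{BK,source}]
$W$ is \emph{$U$-distribution overwritable} if, for every class $\cP$ and every $x'\in\cX$, some $J$ satisfies $Q_{P,J}=W(\cdot|x',s_0)$ for all $P\in\cP$.
\end{definition}

\begin{thm}
\label{thm:pos}
If $W$ is not $U$-distribution overwritable, then $\cst>0$.
\end{thm}

Fix $\cP$ and $x'$ for which no such $J$ exists, and put $Q=W(\cdot|x',s_0)$. The class $\cP$ is a polytope; let $P_1,\dots,P_K$ be its vertices. By linearity, no $J$ produces $Q$ from all the vertices. By compactness,
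\begin{equation}
\eta:=\min_J\frac1K\sum_{\theta=1}^K\TV(Q_{P_\theta,J},Q)\in(0,1].
\label{eq:eta}
\end{equation}
We use two kinds of input blocks of length $\ell$. A \emph{constant block} repeats $x'$. A \emph{random block} is formed by drawing $\theta$ uniformly from $[K]$ and then drawing $\ell$ independent symbols from $P_\theta$. The \emph{score} of an output block $\y\in\cY^\ell$ is
\[
d(\y)=\TV(\hat P_{\y},Q)\in[0,1].
\]
The next two lemmas hold for every $\ell$.

\begin{lem}
\label{lem:mean}
If one random block is sent, then $\E\,d(\Y)\ge\eta$ under every strategy.
\end{lem}

\begin{proof}
Let $J_i(s|z)$ be the probability that the strategy puts $s$ in position $i$ when its $i$th observation is $z$ and its other observations are i.i.d.\ $P_Z$. Given any $\theta$, the other observations are indeed i.i.d.\ $P_Z$ and independent of $(X_i,Z_i)$. So given $\theta$, the output $Y_i$ has distribution $Q_{P_\theta,J_i}$. Averaging over $i$ gives $\E[\hat P_{\Y}\mid\theta]=Q_{P_\theta,\bar J}$, where $\bar J=\frac1\ell\sum_iJ_i$ does not depend on $\theta$. By Jensen's inequality and~\eqref{eq:eta},
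\[
\E\,d(\Y)\ge\frac1K\sum_{\theta=1}^K\TV(Q_{P_\theta,\bar J},Q)\ge\eta.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:product}
Suppose that independent blocks are sent, and that those indexed by a set $\cD$ are random blocks. Under every strategy for the whole sequence,
\[
\E\,2^{-\sum_{j\in\cD}d(\Y_j)}\le2^{-\eta|\cD|/2}.
\]
\end{lem}

\begin{proof}
This is the usual product argument for repeating a one-player game. For a single random block, let
\[
h(\z)=\max_{\bfs}\sum_{\x,\y}\Pr(\x|\z)\,W(\y|\x,\bfs)\,2^{-d(\y)}.
\]
Then $\E\,h(\Z)$ is the value of $\E\,2^{-d(\Y)}$ under the strategy that plays a maximizing $\bfs$. Since $2^{-u}\le1-u/2$ on $[0,1]$, Lemma~\ref{lem:mean} gives $\E\,h(\Z)\le1-\eta/2\le2^{-\eta/2}$. For the whole sequence,~\eqref{eq:product} gives
\[
\E\bigl[2^{-\sum_{j\in\cD}d(\Y_j)}\bigm|\Z,\bfS\bigr]\le\prod_{j\in\cD}h(\Z_j).
\]
The $\Z_j$ are independent, so taking expectations proves the lemma.
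\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By the law of large numbers, we can fix $\ell$ so that a constant block has mean score at most $\eta/64$ with no adversary. We use $L$ blocks and $N=\lfloor2^{\eta L/64}\rfloor$ messages, and let $L\to\infty$.

\emph{Code:} Choose $\cB_1,\dots,\cB_N\subseteq[L]$ with $|\cB_{m'}\setminus\cB_m|\ge L/8$ for all $m'\ne m$. Such sets exist. For independent uniform subsets, $|\cB_{m'}\setminus\cB_m|$ is binomial with mean $L/4$, so by Hoeffding's inequality some pair fails with probability at most $N^2e^{-L/32}<1$.

To send $m$, put constant blocks on $\cB_m$ and independent random blocks elsewhere. Say that a message $m'$ \emph{passes} if
\[
T_{m'}:=\sum_{j\in\cB_{m'}}d(\Y_j)\le\eta L/32.
\]
If exactly one message passes, the decoder outputs it. Otherwise it outputs $0$.

\emph{Wrong messages:} Suppose $m$ is sent and $m'\ne m$. The blocks in $\cD=\cB_{m'}\setminus\cB_m$ are random, and scores are nonnegative. Under any strategy, Markov's inequality and Lemma~\ref{lem:product} give
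\[
\Pr(m'\text{ passes})\le2^{\eta L/32}\,\E\,2^{-T_{m'}}\le2^{\eta L/32}\,2^{-\eta L/16}=2^{-\eta L/32}.
\]
So some wrong message passes with probability at most $2^{-\eta L/64}$, with or without an adversary.

\emph{The true message:} With no adversary, $T_m$ has mean at most $\eta L/64$ and variance at most $L$. By Chebyshev's inequality, $m$ fails to pass with probability at most $64^2/(\eta^2L)$.

The maximal error vanishes, and so $\cst\ge\eta/(64\ell)>0$.
\end{proof}

\begin{remark}
The proof uses only that $P_1,\dots,P_K$ induce the same $P_Z$ and that $\eta>0$. Suppose that, for some $a$ and $x'$, the distribution $W(\cdot|x',s_0)$ is not a mixture of the distributions $W(\cdot|a,s)$. Then we may take $K=1$ and let $P_1$ be the point mass at $a$, which makes the encoder deterministic. This also proves~\cite[Theorem~X.1]{source}: a channel that is not $I$-overwritable has positive deterministic capacity.
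\end{remark}

\section{Multi-letter distribution overwritability}
\label{sec:multi}

Let $(W^{\otimes k},U^{\otimes k})$ be the channel obtained by treating $k$ uses of $(W,U)$ as one.

\begin{definition}[\cite{source}]
$W$ is \emph{$U^{\otimes\infty}$-distribution overwritable} if $W^{\otimes k}$ is $U^{\otimes k}$-distribution overwritable for all $k\ge1$.
\end{definition}

\begin{thm}
\label{thm:char}
$\cst>0$ if and only if $W$ is not $U^{\otimes\infty}$-distribution overwritable.
\end{thm}

We isolate the step behind the converse, since it also yields our counterexample.

\begin{lem}
\label{lem:decoy}
Let a code have average error $\epsilon$, and let the message $M$ be uniform. Suppose an attack also generates a decoy $M'\in[N]$ such that $(M',\Y)$ has the distribution that $(M,\Y)$ has with no adversary. Then $\Pr(M'=M)\ge1-2\epsilon$.
\end{lem}

\begin{proof}
Each of the events $\phi(\Y)=M'$ and $\phi(\Y)\in\{M,0\}$ fails with probability at most $\epsilon$. Together they imply $M'=M$.
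\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If some $W^{\otimes k}$ is not $U^{\otimes k}$-distribution overwritable, apply Theorem~\ref{thm:pos} to it. A code for that channel is a code for $(W,U)$ with the same error and $1/k$ times the rate.

Otherwise, take any code of length $n$. The adversary draws an independent copy $(M',\X')$ of $(M,\X)$. It plays the strategy that $n$-letter overwritability provides for the target $\X'$ and the class containing the distribution of $\X$. Given $(M',\X')$, the output then has distribution $W(\cdot|\X',s_0^n)$. Lemma~\ref{lem:decoy} gives $1/N\ge1-2\epsilon$, so $\epsilon\ge1/4$ whenever $N\ge2$.
\end{proof}

\section{The Authentication Capacity Dichotomy}
\label{sec:dich}

\subsection{A counterexample}

\begin{thm}
\label{thm:counter}
There is a channel that is not $U$-distribution overwritable and has $\cst=1$ and $\cz=2$.
\end{thm}

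\begin{proof}
The input is a pair of bits $(a,b)$, the adversary observes $z=a$, and $\cS=\{s_0,0,1\}$. The output is $(a,b)$ in state $s_0$ and $(a,s)$ in state $s\in\{0,1\}$. Clearly $\cz=2$. No state changes the first bit. Hence $\cst\ge1$, and the point mass at $(0,0)$ cannot be overwritten with $x'=(1,0)$.

Now take any code with average error $\epsilon<1/2$, and write $\X=(\bfA,\bfB)$. The adversary sees $\bfA$, draws $(M',\bfB')$ from the conditional distribution of $(M,\bfB)$ given $\bfA$, and plays $\bfS=\bfB'$. The output is $(\bfA,\bfB')$, and $(M',\bfA,\bfB')$ is distributed as $(M,\bfA,\bfB)$. So Lemma~\ref{lem:decoy} applies. Since $M'$ is generated from $\Z\in\{0,1\}^n$ and private randomness,
\begin{equation}
1-2\epsilon\le\Pr(M'=M)=\frac1N\sum_{\z}\sum_m\Pr(\z\mid M=m)\Pr(M'=m\mid\z)\le\frac{2^n}{N}.
\label{eq:guess}
\end{equation}
Thus $N\le2^n/(1-2\epsilon)$, and $\cst\le1$.
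\end{proof}

\begin{remark}
\label{rem:gap}
Theorem~\ref{thm:counter} contradicts~\cite[Theorems~IV.4 and~VIII.5]{source} and~\cite[Theorem~1]{BK}. Those proofs send the message with an ordinary code and then send a tag. The tag rejects each \emph{fixed} wrong candidate with high probability, and~\cite[Lemma~IV.3]{source} transfers this guarantee to the decoded candidate $\hat M$. Its proof, in Appendix~B there, drops the conditioning on $\hat M=m'$ from the probability that the tag accepts $m'$. The reason offered is that the outputs of the two phases are independent given $(M,\X,\Z,\bfS)$. But the step needs independence given $M$ alone, which can fail because the states in the first phase may depend on observations of the tag. For instance, a random hash function and the hash of $m$, sent on the protected bit above, form a good tag. The adversary reads them and only then picks a colliding message.
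\end{remark}

\subsection{Transmission in two rounds}

The next definition removes the dependence just described. The adversary remains non-causal within each round.

\begin{definition}
A \emph{two-round code} is a code together with a fixed split $\X=(\X_1,\X_2)$ into an initial and a final part. The adversary chooses $\bfS_1$ knowing $\Z_1$. It then chooses $\bfS_2$ knowing $(\Z_1,\bfS_1,\Y_1,\Z_2)$, and it may keep private randomness between rounds. Errors are defined as before, and $\ctwo$ is the resulting capacity.
\end{definition}

\begin{thm}
\label{thm:two}
If $W$ is $U^{\otimes\infty}$-distribution overwritable, then $\ctwo=0$. Otherwise $\ctwo=\cz$.
\end{thm}

\begin{proof}
In the first case, the adversary draws an independent copy $(M',\X')$ of $(M,\X)$. In round one it overwrites the distribution of $\X_1$ with the target $\X_1'$. In round two it overwrites the conditional distribution of $\X_2$ given $(M',\X',\Y_1)$ with the target $\X_2'$. This is possible because round one does not involve $\Z_2$, so the conditioning leaves the channel from $\X_2$ to $\Z_2$ unchanged. Given $(M',\X')$, the output has distribution $W(\cdot|\X',s_0^n)$. Lemma~\ref{lem:decoy}, whose proof is unchanged, gives $1/N\ge1-2\epsilon$.

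In the second case, Shannon's theorem gives $\ctwo\le\cz$. For $0<R<\cz$, we use the two-phase scheme of~\cite{SBDP,BK} with a standard polynomial hash. Take a field $\mathbb F$ with $n^2\le|\mathbb F|\le2n^2$. Regard each message $m\in\{0,1\}^{\lfloor nR\rfloor}$ as the coefficient list of a polynomial over $\mathbb F$. In round two, the encoder draws $r$ uniformly from $\mathbb F$ and sends $(r,m(r))$ with an authentication code. By Theorem~\ref{thm:char}, $t=O(\log n)$ symbols suffice for vanishing maximal error. In round one, it sends $m$ with an ordinary channel code of length $n-t$.

The receiver decodes $\hat m$ from round one. It outputs $\hat m$ if round two decodes to a pair $(r',v)$ with $\hat m(r')=v$, and outputs $0$ otherwise. With no adversary, the error vanishes. Under attack, condition on $m$ and on everything generated in round one. This fixes $\hat m$, leaves $r$ uniform, and leaves an ordinary strategy for round two. If $\hat m\ne m$ is accepted, then either round two decodes to a wrong pair or $r$ is a root of $\hat m-m$. The first event has vanishing probability, uniformly over strategies. The second has probability at most $nR/|\mathbb F|\le R/n$.
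\end{proof}

\subsection{Full rate in the original model}

In the original model, we want a tag that rejects a wrong candidate even after conditioning on $(\Z,\bfS)$. The following condition supplies one.

\begin{definition}
Let $(X_1,X_2)$ be a pair of jointly distributed input symbols, observed by the adversary as $(Z_1,Z_2)$. For $i=1,2$, let $\cK_i$ be the finite set of distributions
\[
\sum_x\Pr(X_i=x\mid Z_1=z_1,Z_2=z_2)\,W(\cdot|x,s),
\]
where $s\in\cS$ and $(z_1,z_2)$ has positive probability. The pair is \emph{unforgeable} if the distribution of $(Y_1,Y_2)$ with no adversary is not a mixture of products $\nu_1\otimes\nu_2$ with $\nu_i\in\cK_i$.
\end{definition}

\begin{thm}
\label{thm:pair}
If $(W^{\otimes k},U^{\otimes k})$ has an unforgeable pair for some $k$, then $\cst=\cz$.
\end{thm}

\begin{proof}
The $k$-letter channel has no-adversary capacity $k\cz$, so we may take $k=1$. A separating hyperplane gives a function $g:\cY^2\to[0,1]$ and numbers $g_0$ and $\gamma>0$ with the following property. The mean of $g(Y_1,Y_2)$ is $g_0$ with no adversary, while the mean of $g$ under each product $\nu_1\otimes\nu_2$ is at least $g_0+3\gamma$.

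\emph{Code:} Let $R<\cz$ and $t=\lceil n/\sqrt{\log n}\,\rceil$. At most $2^t(t-\lceil\gamma t\rceil)!$ permutations of $[t]$ agree with a given one in $\gamma t$ or more places. A greedy choice therefore gives at least $\lceil\gamma t\rceil!/2^t$ permutations, any two of which agree in fewer than $\gamma t$ places. This number is $2^{\Omega(t\log t)}$, which exceeds $2^{nR}$ for large $n$. Assign a different one, $\pi_m$, to each of $\lfloor 2^{nR}\rfloor$ messages.

The encoder sends $m$ with an ordinary channel code of length $n-2t$, followed by two rows of $t$ symbols. It draws $t$ independent copies of the pair. The $i$th copy occupies position $i$ of the first row and position $\pi_m(i)$ of the second. Denote the outputs of the rows by $Y_1,\dots,Y_t$ and $Y_1',\dots,Y_t'$, and put
\[
G_{m'}=\sum_{i=1}^tg\bigl(Y_i,Y'_{\pi_{m'}(i)}\bigr).
\]
The receiver decodes $\hat m$ from the ordinary code. It outputs $\hat m$ if $G_{\hat m}\le(g_0+\gamma)t$, and $0$ otherwise.

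\emph{Error:} With no adversary, the error vanishes by Shannon's theorem and the law of large numbers. Under attack, fix $m$ and condition on $(\Z,\bfS)$. By~\eqref{eq:product}, the output of the ordinary code and the $t$ pairs $(Y_i,Y'_{\pi_m(i)})$ are now independent. So we may also condition on $\hat m=m'\ne m$ without changing the distribution of the rows.

Whenever $\pi_{m'}(i)\ne\pi_m(i)$, the two arguments of the $i$th term of $G_{m'}$ come from different pairs. They are then independent, with distributions in $\cK_1$ and $\cK_2$. Since $g_0+3\gamma\le1$, the conditional mean of $G_{m'}$ is at least $(1-\gamma)(g_0+3\gamma)t\ge(g_0+2\gamma)t$. Each term shares a pair with at most two other terms, so the conditional variance is at most $3t$. By Chebyshev's inequality, $m'$ is accepted with conditional probability at most $3/(\gamma^2t)$. This bound does not depend on the conditioning, and it tends to zero.
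\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Gaps between the two capacities}

The adversary in Theorem~\ref{thm:counter} sees one input bit perfectly. Requiring every observation to be noisy does not restore (D).

\begin{example}[A gap with $U(z|x)>0$ for all $x,z$]
\label{ex:noisy}
The input is a pair of bits $(a,b)$, and the adversary sees $a$ through a BSC$(1/10)$. The output consists of three bits, the last of which we call the flag. In state $s_0$ the output is $(v,b,f)$, where $v$ is $a$ passed through a BSC$(3/10)$ and $f$ is an independent Bernoulli$(1/28)$ bit. The other states are the triples $(u,v,b')\in\{0,1\}^3$. In such a state the output is $(v,b',f)$, where
\[
\Pr(f=1)=\begin{cases}0,&u=a,\\ 1,&u\ne a\text{ and }v=a,\\ 1/7,&u\ne a\text{ and }v\ne a.\end{cases}
\]
We show in Appendix~\ref{app:noisy} that this channel is not $U$-distribution overwritable and that $0<\cst\le1<2-H(3/10)=\cz$.
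\end{example}

The next example shows that a general formula for $\cst$ would determine the zero-error capacity of every graph.

\begin{example}[Zero-error capacity]
Let $\Gamma$ be a graph on $\cX=\cY=\cZ$, let $Z=X$, and let $\cS=\cX\cup\{s_0\}$. The output is $s$ if $s$ is a neighbor of $x$, and is $x$ otherwise. Thus $\cz=\log|\cX|$. Say that $\y$ is \emph{reachable} from $\x$ if each $y_i$ is equal or adjacent to $x_i$. Let $a_n$ be the largest size of a subset of $\cX^n$ in which no word is reachable from another. The zero-error capacity of $\Gamma$ is $\lim\frac1n\log a_n$~\cite{Shannon}, and we claim that it equals $\cst$.

Any such subset is an error-free authentication code if the decoder rejects all other words. Conversely, take a code with average error $\epsilon$. Call $\x$ \emph{safe} if every word reachable from it decodes to $\phi(\x)$ or $0$. The adversary can move every unsafe $\x$ to a word that decodes to neither. Hence, with probability at least $1-2\epsilon$, the codeword $\X$ is safe and $\phi(\X)=M$. So at least $(1-2\epsilon)N$ messages are decoded from some safe word. Choosing one safe word for each gives $a_n\ge(1-2\epsilon)N$, which proves the claim.

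Lov\'asz~\cite{Lovasz} proved that the pentagon has zero-error capacity $\frac12\log5$. For that graph, $\cst=\cz/2$.
\end{example}

\subsection{Myopic Binary Adversarial Channel}

In the MBAC$_{p,q}$, all alphabets are binary and $s_0=0$. The adversary sees $X$ through a BSC$(q)$, and the receiver sees $X\oplus S$ through a BSC$(p)$. The following result is~\cite[Theorem~IX.9]{source}; see also~\cite{mild}.

\begin{co}
\label{co:mbac}
If $0<q<1$ and $p\ne1/2$, the MBAC$_{p,q}$ has $\cst=1-H(p)$.
\end{co}

\begin{proof}
Let $X_1=X_2$ be a uniform bit. With no adversary, $(-1)^{Y_1+Y_2}$ has mean $(1-2p)^2$. Since $0<q<1$, both values of the bit remain possible after any observation. So the mean of $(-1)^Y$ under any $\nu\in\cK_i$ has absolute value strictly below $|1-2p|$. Under any mixture of products, $(-1)^{Y_1+Y_2}$ therefore has mean strictly below $(1-2p)^2$. The pair is unforgeable, and Theorem~\ref{thm:pair} applies.
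\end{proof}

\section{Conclusions}
\label{sec:concl}

The positivity criterion of~\cite{source} is correct, and follows from a bound on the mean score of one block. The accompanying claim that a positive capacity equals $\cz$ is false for a non-causal adversary. It holds for transmission in two rounds, and it holds in the original model for channels with an unforgeable pair.

We leave two questions open. The first is to characterize the channels with $\cst=\cz$. The second is whether $\cst$ always equals the authentication tag capacity of~\cite{BK,source}; the existing proof of that equality uses the step discussed in Remark~\ref{rem:gap}.

\appendices
\section{Proof of the Claims in Example~\ref{ex:noisy}}
\label{app:noisy}

With no adversary, the channel is a BSC$(3/10)$ in parallel with a noiseless bit, so $\cz=2-H(3/10)$.

\emph{Positivity:} Let the input be $(A,1)$ with $A$ uniform, and suppose a single-letter strategy overwrites it with $x'=(0,0)$. The second output bit must be $0$, so the strategy never plays $s_0$. Given $Z=z$ and the state $(u,v,b')$, the flag equals $1$ with probability $\frac17\Pr(A\ne u\mid z)$ if $u=v$, and $\Pr(A\ne u\mid z)$ if $u\ne v$. This is always at least $1/70$. If $v\ne z$, it is at least $\min\{9/70,1/10\}=7/70$.

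Let $V$ be the first output bit and $F$ the flag. Overwriting requires $\Pr(V=0)=7/10$. Since $\Pr(Z=0)=1/2$, this forces $\Pr(V=0,Z=1)\ge1/5$. Therefore
\[
\Pr(V=0,F=1)\ge\frac7{10}\cdot\frac1{70}+\frac15\cdot\frac6{70}=\frac{19}{700}>\frac1{40}=\frac7{10}\cdot\frac1{28}.
\]
The last quantity is the value that overwriting requires, so we have a contradiction. The channel is not $U$-distribution overwritable, and $\cst>0$ by Theorem~\ref{thm:pos}.

\emph{Upper bound:} Take any code, and write $\X=(\bfA,\bfB)$. The adversary passes $\Z$ through a BSC$(1/4)$ to obtain $\bfV$. It draws $(M',\bfB')$ from the conditional distribution of $(M,\bfB)$ given $\bfV$, and plays the states $(Z_i,V_i,B_i')$. Given $A_i$, the joint probabilities are
\[
\begin{array}{c|cc}
&V_i=A_i&V_i\ne A_i\\ \hline
Z_i=A_i&27/40&9/40\\
Z_i\ne A_i&1/40&3/40
\end{array}
\]
Thus $\bfV$ is $\bfA$ passed through a BSC$(3/10)$. The $i$th flag equals $1$ with probability $1/28$ given $V_i=A_i$, and with probability $\frac14\cdot\frac17=1/28$ given $V_i\ne A_i$. The $Z_i$ are independent given $(\bfA,\bfV,M',\bfB')$, so the flags are i.i.d.\ Bernoulli$(1/28)$ and independent of $(M',\bfV,\bfB')$. The latter triple is distributed as $(M,\bfV,\bfB)$. Hence Lemma~\ref{lem:decoy} applies, and~\eqref{eq:guess} gives $\cst\le1$.

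\end{document}
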